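\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\BC}{{\mathbb C}}
\newcommand{\BR}{{\mathbb R}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\BH}{{\mathbb H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\PO}{\mathcal{PO}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\ran}{\operatorname{Ran}}
\newcommand{\kr}{\operatorname{Ker}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\pmat}[1]{\begin{pmatrix} #1 \end{pmatrix}}

\title[Matrix-point interpolation by a change of basis]{Matrix-point interpolation for positive real odd functions by a change of basis}
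\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ter Horst, Van der Merwe, Vinnikov and Woerdeman determined when a positive real odd matrix function can take a given value at a matrix point, and when a pole at infinity is possible or unavoidable. We give an elementary proof of their full theorem. After one Gram--Schmidt step applied to the Choi matrix, a single block formula produces an interpolant with any admissible residue at infinity. The same formula gives their theorem on noncommutative half-planes.
\end{abstract}

\maketitle

\section{Introduction}

For a square matrix $X$ put $\re X=\frac12(X+X^*)$. A rational $m\times m$ matrix function $f$ is \emph{positive real}, written $f\in\cP^{m\times m}$, if it is analytic with $\re f(z)\ge0$ on the half-plane $\re z>0$. If also $f(-\overline z)^*=-f(z)$, then $f$ is \emph{positive real odd}, written $f\in\PO^{m\times m}$. The value of $f=[f_{ij}]$ at a matrix $A$ is the block matrix $f(A)=[f_{ij}(A)]$. As in Foster's reactance theorem \cite{F24}, the members of $\PO^{m\times m}$ are the functions
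\begin{equation}\label{form}
f(z)=Kz+D+\ell^*(zI_r-M)^{-1}\ell,\qquad K\ge0,\quad D=-D^*,\quad M=-M^*,
\end{equation}
where $r=0$ is allowed; see Lemma \ref{L:rep}. We call $K=\lim_{z\to\infty}f(z)/z$ the \emph{residue at infinity}.

\begin{problem}\label{Problem}
Let $A\in\BC^{n\times n}$ with $\re A>0$, and let $B\in\BC^{mn\times mn}$. Decide whether $f(A)=B$ for some $f\in\PO^{m\times m}$, and which residues at infinity such an $f$ can have.
\end{problem}

The existence question was raised for real scalar functions by Cohen and Lewkowicz \cite{CL07,CL09}. Ter Horst and Van der Merwe connected it with complete positivity \cite{HM21} and constructed a solution in the nondegenerate case \cite{HM22}. The general case is the main theorem of Ter Horst, Van der Merwe, Vinnikov and Woerdeman \cite[Theorem 3.2]{HMVW}, restated below as Theorem \ref{T:main}. Besides a criterion for existence, it tells when $K=0$ is possible, when $K=0$ is forced, and how large $K$ can be. Criteria of the same type for contractive interpolants appear in \cite{BMV,AJP}.

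The proof in \cite{HMVW}, which is the only one we know of the full statement, constructs a solution in two stages. Under a kernel condition, a minimal Kraus representation, Douglas' lemma and a skew-Hermitian completion give a solution with $K=0$. If that condition fails, a maximal linear term is found by means of a shorted operator and removed from the data, and a further lemma shows that the first stage applies to what remains. The necessary conditions use the inequality $\re f(Z)\ge0$ at matrix points and a realization theorem for $\PO^{m\times m}$.

Our proof needs none of these tools and has no case distinction. We choose a basis in which the Choi matrix is $\diag(H,I,0)$. Its Lyapunov equation then displays $D$, $\ell$ and $M$ as blocks of the data, and the corner $H$ is the largest possible $K$. All assertions of the theorem are read off in this basis. So is the exact set of residues at infinity (Remark \ref{R:allK}).

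Several of the underlying ideas are old. Treating a Pick matrix as an inner product, for which the matrix of nodes is symmetric on a subspace, is the method of Sz.-Nagy and Kor\'anyi \cite{SK}. Forming a realization directly from the data is the principle of the Loewner framework \cite{MA}, and a close relative of our matrix \eqref{skew} occurs in the descriptor formula of \cite[Theorem 2.8]{HMVW}. That block elimination computes a shorted matrix is well known \cite{And}. Lemma \ref{L:nec} is the classical necessity argument for Pick's condition; compare \cite[Lemma 2.11]{HMVW}. What we contribute is the use of the basis in Lemma \ref{L:basis}, together with formula \eqref{formula}.

Section 2 contains two preliminaries, and Section 3 the main theorem, its proof and an example. In Section 4 the same formula is applied to the noncommutative result \cite[Theorem 4.2]{HMVW}.

\section{Background on positive real functions and Choi matrices}

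\subsection{An integral representation}
We need the Herglotz representation for rational functions only. We include its classical proof by removal of the boundary poles (cf.\ \cite{B31}).

\begin{lemma}\label{L:rep}
For $f\in\cP^{m\times m}$ the limit $K=\lim_{z\to\infty}f(z)/z$ exists, $K\ge0$, and
\begin{equation}\label{herglotz}
f(z)=Kz+D+\int_\BR\frac{\rho(t)}{z-it}\,d\nu(t),\qquad \re z>0,
\end{equation}
with $D=-D^*$, a positive measure $\nu$ and matrices $\rho(t)\ge0$. The integral is a principal value at infinity and converges locally uniformly in $z$. Moreover, $f\in\PO^{m\times m}$ if and only if $f$ has the form \eqref{form}.
\end{lemma}

\begin{proof}
Let $R(z-i\omega)^{-k}$ be the leading term of $f$ at a pole $i\omega\in i\BR$. Approaching the pole along rays gives $\re(e^{-ik\theta}R)\ge0$ for $|\theta|\le\pi/2$. As $R\neq0$, this forces $k=1$ and $R\ge0$. The same applies to $f(1/z)$ at $0$. Hence
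\[
f(z)=Kz+\sum_j\frac{\rho_j}{z-i\omega_j}+g(z),\qquad K\ge0,\quad \rho_j\ge0,
\]
where $g$ has no pole in the closed right half-plane or at infinity, and $\re g(it)=\re f(it)\ge0$ for $t\ne\omega_j$. The Schwarz integral formula reads
\[
g(z)=D+\frac1\pi\int_\BR\frac{\re g(it)}{z-it}\,dt,\qquad D=\tfrac12\big(g(\infty)-g(\infty)^*\big).
\]
This gives \eqref{herglotz}: let $\nu$ be Lebesgue measure plus unit masses at the $\omega_j$, and let $\rho(\omega_j)=\rho_j$ and $\rho(t)=\re g(it)/\pi$ elsewhere.

If $f$ is odd, then $\re g(it)=0$, so $g=D$. Thus \eqref{form} holds with $M=\bigoplus_j i\omega_jI_m$ and $\ell$ the column of the $\rho_j^{1/2}$. Conversely, \eqref{form} is odd. It is positive real because a matrix with positive definite real part has an inverse with positive definite real part.
\end{proof}

\subsection{Rearranging a block matrix}
Let $e_1,\dots,e_n$ be the standard basis of $\BC^n$ and $E_{ij}=e_ie_j^*$. The \emph{Choi matrix} of a linear map $\Phi$ on $\BC^{n\times n}$ is $[\Phi(E_{ij})]_{i,j=1}^n$. The map is \emph{completely positive} if $[Y_{ij}]\ge0$ implies $[\Phi(Y_{ij})]\ge0$, for block matrices of every size. For $F\in\BC^{kn\times mn}$ put
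\[
\widehat F=\pmat{(I_k\otimes e_1^*)F&\cdots&(I_k\otimes e_n^*)F}\in\BC^{k\times mn^2}.
\]
This standard rearrangement of the entries (cf.\ \cite{AJP,HMVW}) is a linear bijection. Comparing blocks, we find for $Z\in\BC^{n\times n}$ and $S$, $F'$ of compatible sizes that
\begin{equation}\label{rules}
\big((S\otimes Z)F\big)^{\wedge}=S\,\widehat F\,(Z^{\top}\otimes I_{mn}),
\qquad
\big[F^*(I_k\otimes E_{ij})F'\big]_{i,j=1}^n=\widehat F^*\widehat{F'}.
\end{equation}

\section{The one variable case}

Let $A$ and $B$ be as in Problem \ref{Problem}. Since $\re A>0$, the map $X\mapsto XA+A^*X$ is bijective, so
\begin{equation}\label{defL}
\cL(XA+A^*X)=(I_m\otimes X)B+B^*(I_m\otimes X)
\end{equation}
defines a linear map on $\BC^{n\times n}$. Let $\BP$ be its Choi matrix, and put
\[
W=\widehat{I_{mn}}=\sum_{i=1}^ne_i^*\otimes I_m\otimes e_i^*,\qquad \cM=\ran W^*\cap\ran\BP.
\]
Note that $W$ maps onto $\BC^m$. When $\BP\ge0$, the \emph{Schur complement of $\BP$ supported on $\cM$} means the largest $Z$ with $0\le Z\le\BP$ and $\ran Z\subseteq\cM$. Its existence will come out of the proof.

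\begin{theorem}[{\cite[Theorem 3.2]{HMVW}}]\label{T:main}
The following are equivalent:
\begin{itemize}
\item[(i)] $f(A)=B$ for some $f\in\PO^{m\times m}$;
\item[(ii)] $f(A)=B$ for some $f\in\cP^{m\times m}$;
\item[(iii)] $\cL$ is completely positive;
\item[(iv)] $\BP\ge0$.
\end{itemize}
Suppose they hold, and call $f$ a solution if it is as in \textup{(i)}. Write the Schur complement of $\BP$ supported on $\cM$ as $W^*K_{\max}W$. Then:
\begin{itemize}
\item[(a)] Every solution has the form \eqref{form} with $K\le K_{\max}$. There is one with $K=K_{\max}$ and $r=\rank\BP-\rank K_{\max}$.
\item[(b)] Every solution has $K=0$ if and only if $\cM=\{0\}$.
\item[(c)] Some solution has $K=0$ if and only if
\begin{equation}\label{KerIncl}
\kr\big[I_m\otimes E_{ij}+\cL(E_{ij})\big]_{i,j=1}^n\subseteq
\kr\big[B^*(I_m\otimes E_{ij})B+\cL(A^*E_{ij}A)\big]_{i,j=1}^n,
\end{equation}
and then there is one with $K=0$ and $r=\rank\BP$.
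\item[(d)] If $A$ and $B$ are real, the solutions provided by \textup{(a)} and \textup{(c)} can be taken with $K,D,\ell,M$ real.
\end{itemize}
\end{theorem}

For the proof we set
\[
V=\widehat B,\qquad T=A^\top\otimes I_{mn},\qquad \cN=\kr W\cap\kr\BP .
\]
By linearity, $[\cL(E_{ij}A)]=\BP T$, $[\cL(A^*E_{ij})]=T^*\BP$ and $[\cL(A^*E_{ij}A)]=T^*\BP T$. Taking $X=E_{ij}$ in \eqref{defL} and using \eqref{rules} gives the Lyapunov equation
\begin{equation}\label{Lya}
\BP T+T^*\BP=W^*V+V^*W .
\end{equation}
We need three lemmas. The first gives necessary conditions, the second chooses the basis, and the third writes down the solutions.

\begin{lemma}\label{L:nec}
Let $f\in\cP^{m\times m}$ have residue $K$ at infinity, and suppose $f(A)=B$. Then $\cL$ is completely positive, $\BP\ge W^*KW$, and $V-KWT$ vanishes on $\cN$.
\end{lemma}

\begin{proof}
Put $R_t=(A-itI)^{-1}$. By \eqref{herglotz},
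\[
B=K\otimes A+D\otimes I_n+\int\rho(t)\otimes R_t\,d\nu(t).
\]
Since $XR_t+R_t^*X=R_t^*(XA+A^*X)R_t$, it follows that
\[
\cL(Y)=K\otimes Y+\int\rho(t)\otimes R_t^*YR_t\,d\nu(t),
\]
which is completely positive. With $U_t=(I_m\otimes R_t)^\wedge$, the rules \eqref{rules} turn these two formulas into
\begin{equation}\label{VP}
V=KWT+DW+\int\rho(t)U_t\,d\nu(t),\qquad
\BP=W^*KW+\int U_t^*\rho(t)U_t\,d\nu(t).
\end{equation}
Thus $\BP\ge W^*KW$. For $x\in\cN$, the second identity gives $\rho(t)U_tx=0$ for $\nu$-almost all $t$, and then the first gives $Vx=KWTx$.
\end{proof}

We regard $T$ as an operator on $\BC^{mn^2}$, the matrices $W,V$ as maps from this space to $\BC^m$, and $\BP$ as a form on it. A change of basis thus replaces $T,W,V,\BP$ by $S^{-1}TS$, $WS$, $VS$, $S^*\BP S$, and it preserves \eqref{Lya}.

\begin{lemma}\label{L:basis}
Let $\BP\ge0$. There is a basis, real if $A$ and $B$ are real, in which
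\begin{equation}\label{normal}
W=\pmat{I_m&0&0},\qquad \BP=\diag(H,I_p,0),\qquad H\ge0,
\end{equation}
so that $\cN$ is the third summand. Write $T=[T_{ij}]_{i,j=1}^3$ in this basis. Then $T_{22}=-T_{22}^*$, $T_{23}=0$, and for some $D_0=-D_0^*$,
\begin{equation}\label{V}
V=HWT+\pmat{D_0&T_{21}^*&0}.
\end{equation}
\end{lemma}

\begin{proof}
As the third group of vectors take a basis of $\cN$. The form $\BP$ is definite on a complement of $\cN$ in $\kr W$. As the second group take a $\BP$-orthonormal basis of that complement. As the first group take preimages under $W$ of the standard basis of $\BC^m$, minus their $\BP$-orthogonal projections onto the span of the second group. This gives \eqref{normal}. If $A$ and $B$ are real, then so is $\BP$, and all choices can be made over $\BR$.

Write $V=\pmat{V_1&V_2&V_3}$. Equation \eqref{Lya} says that
\begin{equation}\label{skew}
\BP T-W^*V=\pmat{HT_{11}-V_1&HT_{12}-V_2&HT_{13}-V_3\\ T_{21}&T_{22}&T_{23}\\ 0&0&0}
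\end{equation}
is skew-Hermitian, and this is exactly the remaining claim.
\end{proof}

In this basis the necessary conditions on $K$ from Lemmas \ref{L:rep} and \ref{L:nec} become
\begin{equation}\label{adm}
0\le K\le H,\qquad (H-K)T_{13}=0 .
\end{equation}
They are also sufficient.

\begin{lemma}\label{L:suff}
Let $\BP\ge0$ and let $K$ satisfy \eqref{adm}. Factor $H-K=G^*G$, where $G$ has $\rank(H-K)$ rows, and put
\begin{equation}\label{formula}
\begin{gathered}
M=\pmat{0&GT_{12}\\-T_{12}^*G^*&T_{22}},\qquad
\ell=\pmat{GT_{11}\\T_{21}+T_{12}^*G^*G},\\
D=D_0+G^*GT_{11}-T_{11}^*G^*G .
\end{gathered}
\end{equation}
Then \eqref{form} is a solution, with $r=p+\rank(H-K)$.
\end{lemma}

\begin{proof}
The matrices $M$ and $D$ are skew-Hermitian, and $GT_{13}=0$ by \eqref{adm}. Let
\begin{equation}\label{C}
C=\pmat{G&0&0\\0&I_p&0}.
\end{equation}
Using $T_{23}=0$ and \eqref{V}, we get
\begin{align*}
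CT&=\pmat{GT_{11}&GT_{12}&0\\T_{21}&T_{22}&0}=MC+\ell W,\\
V-KWT&=\pmat{D_0+G^*GT_{11}&\ T_{21}^*+G^*GT_{12}&\ 0}=DW+\ell^*C .
\end{align*}
The outer equalities are identities between linear maps, so they hold in the standard basis too. There we have $C=\widehat F$ for some $F\in\BC^{rn\times mn}$, and by \eqref{rules} the identities say
\[
(I_r\otimes A-M\otimes I_n)F=\ell\otimes I_n,\qquad
B=K\otimes A+D\otimes I_n+(\ell^*\otimes I_n)F .
\]
The matrix $I_r\otimes A-M\otimes I_n$ has positive definite real part and is therefore invertible. Eliminating $F$ gives $f(A)=B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Clearly (i) implies (ii). Lemma \ref{L:nec} shows that (ii) implies (iii), and (iii) implies (iv) because $[E_{ij}]\ge0$. If (iv) holds, then $K=H$ satisfies \eqref{adm}, and Lemma \ref{L:suff} gives the solution
\begin{equation}\label{fmax}
f(z)=Hz+D_0+T_{21}^*(zI_p-T_{22})^{-1}T_{21}.
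\end{equation}
This proves (i).

Now assume (i)--(iv). The change of basis replaces $\cM$ by $S^*\cM$, so the Schur complement may be computed in the basis \eqref{normal}. There $\cM=\ran H\oplus0\oplus0$, and the matrices $Z$ with $0\le Z\le\BP$ and $\ran Z\subseteq\cM$ are the matrices $\diag(K,0,0)=W^*KW$ with $0\le K\le H$. Hence $K_{\max}=H$, and $\cM=\{0\}$ exactly when $H=0$. Also $\rank\BP=p+\rank H$. Every solution has the form \eqref{form} by Lemma \ref{L:rep}, and its $K$ satisfies \eqref{adm}. Together with \eqref{fmax}, this proves (a) and (b).

Condition \eqref{KerIncl} reads $\kr(W^*W+\BP)\subseteq\kr(V^*V+T^*\BP T)$. It says that $V$ and $\BP T$ vanish on $\cN$, which by Lemma \ref{L:basis} means $HT_{13}=0$. This is \eqref{adm} for $K=0$, so (c) follows from Lemmas \ref{L:nec} and \ref{L:suff}.

For (d), take a real basis and a real factor $G$.
\end{proof}

\begin{remark}\label{R:allK}
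The proof answers the second part of Problem \ref{Problem} completely. The residues at infinity of the interpolants, in $\cP^{m\times m}$ or in $\PO^{m\times m}$, are exactly the matrices in \eqref{adm}. Each is attained with $r=\rank(\BP-W^*KW)$.
\end{remark}

\begin{remark}
If $\cM=\{0\}$, then every interpolant in $\cP^{m\times m}$ is odd, so (b) also holds for this larger class. Indeed, $H=0$, so the first $m$ basis vectors form a matrix $J$ with $WJ=I_m$ and $\BP J=0$. By \eqref{VP}, $\rho(t)U_tJ=0$ almost everywhere. The rational function $U_tJ$ is invertible for all but finitely many $t$, since $-itU_tJ\to I_m$ as $t\to\infty$. Hence only the point masses of $\nu$ contribute to \eqref{herglotz}.
\end{remark}

\begin{example}
Take $A=\diag(1,2,3)$ and $B=\diag(2,\frac52,\frac{10}3)$, the running example of \cite{HMVW}. The vectors $e_i\otimes e_j$ with $i\ne j$ are eigenvectors of $T$ lying in $\cN$, and can be ignored. On the span of the $e_i\otimes e_i$ we have $T=A$, $W=\pmat{1&1&1}$, $V=WB$ and $\BP=[1+\frac1{ij}]_{i,j=1}^3$. The basis $(-1,2,0)^\top$, $(2,-2,0)^\top$, $(1,-4,3)^\top$ gives \eqref{normal} with
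\[
H=1,\qquad D_0=0,\qquad
\pmat{T_{11}&T_{12}&T_{13}\\T_{21}&T_{22}&T_{23}}=\pmat{3&-2&2\\1&0&0}.
\]
As $T_{13}\ne0$, every solution has $K=1$, and \eqref{fmax} is $z+1/z$. If the node $3$ is dropped, the third basis vector disappears and every $K\in[0,1]$ is admissible. Formula \eqref{formula} then gives
\[
f(z)=Kz+\frac{(2-K)(5-4K)\,z}{z^2+4(1-K)},\qquad f(1)=2,\quad f(2)=\tfrac52 .
\]
\end{example}

\section{The case of noncommutative half-planes}

Fix Hermitian matrices $L_1,\dots,L_d\in\BC^{q\times q}$. For a tuple $Z=(Z_1,\dots,Z_d)$ of square matrices of one size, let $Q(Z)=\sum_kL_k\otimes Z_k$. Let $\BH_Q$ be the set of tuples, of all sizes, with $\re Q(Z)>0$. A noncommutative rational $m\times m$ matrix function $f$ is \emph{positive real} if it is defined on $\BH_Q$ and $\re f\ge0$ there. It is \emph{odd} if $f(-Z)^*=-f(Z^*)$. Of such functions we use only that they respect direct sums and similarities. As at the end of the proof of Lemma \ref{L:rep}, every function
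\begin{equation}\label{ncform}
f(z)=D+\ell^*\big(I_s\otimes Q(z)-M\big)^{-1}\ell,\qquad D=-D^*,\quad M=-M^*,
\end{equation}
is positive real and odd.

Let $A\in\BH_Q$ be a tuple of $n\times n$ matrices, let $B\in\BC^{mn\times mn}$, and put $Q_0=Q(A)$. For $X\in\BC^{n\times n}$ set
\begin{align*}
\Lambda(X)&=(I_q\otimes X)Q_0+Q_0^*(I_q\otimes X),\\
\Phi_Q(\Lambda(X))&=(I_m\otimes X)B+B^*(I_m\otimes X).
\end{align*}
Since $\re Q_0>0$, the map $\Lambda$ is injective, so $\Phi_Q$ is well defined on its range.

\begin{theorem}[{\cite[Theorem 4.2]{HMVW}}]
If $f(A)=B$ for a positive real $f$, then $\Phi_Q$ is completely positive. An interpolant of the form \eqref{ncform} exists if and only if $\Phi_Q$ has a completely positive extension $\cL$ to $\BC^{qn\times qn}$ with
\begin{equation}\label{ncKer}
\begin{split}
&\kr\big[I_m\otimes E_{ij}+\cL(I_q\otimes E_{ij})\big]_{i,j=1}^n\\
&\qquad\subseteq\kr\big[B^*(I_m\otimes E_{ij})B+\cL\big(Q_0^*(I_q\otimes E_{ij})Q_0\big)\big]_{i,j=1}^n .
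\end{split}
\end{equation}
\end{theorem}

\begin{proof}
For the first claim we keep the similarity argument of \cite{HMVW}. Passing to direct sums of copies of $A$, we see that it suffices to prove positivity. If $\Lambda(X)>0$, then $X>0$ by Lyapunov's theorem, and $Z=X^{1/2}AX^{-1/2}\in\BH_Q$. The matrix $\Phi_Q(\Lambda(X))$ is congruent to $2\re f(Z)\ge0$. If $\Lambda(X)\ge0$, apply this to $X+\varepsilon I$ and let $\varepsilon\downarrow0$.

For the second claim we use, as does \cite{HMVW}, the theorem of Choi \cite{Choi} that the completely positive maps $\BC^{qn\times qn}\to\BC^{mn\times mn}$ are the maps $\cL(Y)=F^*(I_s\otimes Y)F$ with $F\in\BC^{sqn\times mn}$ for some $s$. Given $F$, put $C=\widehat F$ and $C'=((I_s\otimes Q_0)F)^\wedge$, and let $W,V$ be as before. By \eqref{rules}, $\cL$ extends $\Phi_Q$ and satisfies \eqref{ncKer} if and only if
\begin{equation}\label{nc1}
C^*C'-W^*V\ \text{ is skew-Hermitian},\qquad \kr W\cap\kr C\subseteq\kr V\cap\kr C'.
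\end{equation}
Eliminating $F$ as in Lemma \ref{L:suff}, we see that \eqref{ncform} satisfies $f(A)=B$ if and only if, for some $F$,
\begin{equation}\label{nc2}
C'=MC+\ell W,\qquad V=DW+\ell^*C.
\end{equation}
Substitution shows that \eqref{nc2}, with $M$ and $D$ skew-Hermitian, implies \eqref{nc1}.

Conversely, assume \eqref{nc1}. Choose a basis giving \eqref{normal} for the form $C^*C$ in place of $\BP$. The second block column of $C$ is then an isometry whose range is orthogonal to that of the first, and the third is zero. So in a suitable orthonormal basis of $\BC^{sq}$, the matrix $C$ has the form \eqref{C} for some $G$, and
\[
C'=\pmat{X_1&X_2&0\\Y_1&Y_2&0},\qquad V=\pmat{V_1&V_2&0}.
\]
By \eqref{nc1}, $Y_2$ and $V_1-G^*X_1$ are skew-Hermitian, and $V_2=Y_1^*+G^*X_2$. As in \eqref{formula}, put
\[
M=\pmat{0&X_2\\-X_2^*&Y_2},\qquad \ell=\pmat{X_1\\Y_1+X_2^*G},\qquad D=V_1-X_1^*G.
\]
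Then $M$ and $D$ are skew-Hermitian and \eqref{nc2} holds. Both facts persist when we return to the standard bases.
\end{proof}

\subsection*{AI disclosure}
This note was written by Claude, an AI model.

\begin{thebibliography}{99}

\bibitem{And} W.N. Anderson, Jr., Shorted operators, \emph{SIAM J. Appl. Math.} 20 (1971), 520--525.

\bibitem{AJP} M. Augat, M.T. Jury and J.E. Pascoe, Effective noncommutative Nevanlinna-Pick interpolation in the row ball, and applications, arXiv:2005.07556.

\bibitem{BMV} J.A. Ball, G. Marx and V. Vinnikov, Interpolation and transfer-function realization for the noncommutative Schur-Agler class, arXiv:1602.00762.

\bibitem{B31} O. Brune, Synthesis of a finite two-terminal network whose driving-point impedance is a prescribed function of frequency, \emph{J. Math. and Phys.} 10 (1931), 191--236.

\bibitem{Choi} M.-D. Choi, Completely positive linear maps on complex matrices, \emph{Linear Algebra Appl.} 10 (1975), 285--290.

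\bibitem{CL07} N. Cohen and I. Lewkowicz, Convex invertible cones and positive real analytic functions, \emph{Linear Algebra Appl.} 425 (2007), 797--813.

\bibitem{CL09} N. Cohen and I. Lewkowicz, The Lyapunov order for real matrices, \emph{Linear Algebra Appl.} 430 (2009), 1849--1866.

\bibitem{F24} R.M. Foster, A reactance theorem, \emph{Bell System Tech. J.} 3 (1924), 259--267.

\bibitem{HM21} S. ter Horst and A. van der Merwe, A Hill-Pick matrix criteria for the Lyapunov order, arXiv:2111.08979.

\bibitem{HM22} S. ter Horst and A. van der Merwe, Convex invertible cones and Nevanlinna-Pick interpolation: The suboptimal case, arXiv:2205.13894.

\bibitem{HMVW} S. ter Horst, A. van der Merwe, V. Vinnikov and H.J. Woerdeman, Matrix-point interpolation for positive real odd functions in one and several variables, arXiv:2611.26240.

\bibitem{MA} A.J. Mayo and A.C. Antoulas, A framework for the solution of the generalized realization problem, \emph{Linear Algebra Appl.} 425 (2007), 634--662.

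\bibitem{SK} B. Sz.-Nagy and A. Kor\'anyi, Relations d'un probl\`eme de Nevanlinna et Pick avec la th\'eorie des op\'erateurs de l'espace hilbertien, \emph{Acta Math. Acad. Sci. Hungar.} 7 (1957), 295--302.

\end{thebibliography}

\end{document}
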